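\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gee}{\mathfrak{e}}
\newcommand{\gj}{\mathfrak{j}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
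\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gr}{\mathfrak{r}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Var}{Var}

\title{Fluctuations of power-free integers in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hall proved that the number of square-free integers in a random interval of length $H$ has variance asymptotic to $C\sqrt H$. Gorodetsky, Mangerel and Rodgers showed that this count is asymptotically Gaussian. In 2015, Avdeeva posed the variance problem in number fields and obtained an upper bound. We determine the order of the variance, and decide whether the central limit theorem holds, for the $k$-free integers of every number field, counted in balls of the Minkowski supremum norm. The answer depends on the number $r_2$ of complex places. For square-free integers and balls of volume $H$, the variance has order $\sqrt H(\log H)^{r_2}$ and the count is Gaussian. For $k\geq3$, the order is $H^{1/k}$ if $r_2=0$ and $\sqrt H(\log H)^{r_2-1}$ otherwise, and the central limit theorem holds if and only if $r_2\neq1$. Whenever the variance carries a logarithm, the Gaussian law persists for radii as large as the fourth root of the range of the centre. These results extend to $\gB$-free integers. We also find the optimal exponent in Avdeeva's bound.
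\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
The square-free numbers are spread much more evenly than a random set of the same density. To measure this, choose $n$ uniformly from $[1,X]$ and count the square-free numbers in $(n,n+H]$. Suppose that $H\to\infty$ and $H=X^{o(1)}$. Then:
\begin{enumerate}[(A)]
\item the variance of the count is asymptotic to $C\sqrt H$, for a constant $C>0$;
\item the centred and normalized count converges in law to a standard Gaussian.
\end{enumerate}
Statement (A) is due to Hall~\cite{Hall1}. Statement (B) is a theorem of Gorodetsky, Mangerel and Rodgers~\cite{GMR}, which answered a question raised in~\cite{Hall2}. We study what becomes of (A) and (B) in the ring of integers $\OK$ of a number field $K$ of degree $d$. We begin with the settings that have been considered before.

\paragraph{Sifted rational integers}
One may replace the squares of primes by a set of pairwise coprime integers whose products have counting function roughly $Y^\alpha$, with $0<\alpha<1$. Avdeeva~\cite{Av} proved that the variance is then asymptotic to a multiple of $H^\alpha$. Her regularity assumption was relaxed in~\cite{GMR}, where (B) is also proved in this generality. For square-free numbers, (A) holds for $H\leq X^{6/11-\vep}$ by~\cite{GMRR}, whereas the proof of (B) needs moments of all orders and is confined to $H=X^{o(1)}$.

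\paragraph{Lattice points in number fields}
In higher dimension, the count of all lattice points already fluctuates. Kendall~\cite{Ke} studied its variance in a randomly translated oval. Lattices coming from totally real fields have logarithmically small discrepancy in boxes parallel to the axes, see Skriganov~\cite{Sk}. Remainder estimates for general fields were given by Nikishin and Skriganov~\cite{NS}. Levin~\cite{Le} proved a central limit theorem for totally real fields and boxes with random side lengths, and announced a version with complex places. No sieving takes place in these works.

\paragraph{$k$-free integers in number fields}
Cellarosi and Vinogradov~\cite{CV} proved that the $k$-free integers of $\OK$ have correlations of all orders. Building on this, Avdeeva~\cite[Section~3]{Av} formulated the analogue of (A) in $\OK$. For $\ell^1$-balls of radius $n$ with respect to an integral basis, she bounded the variance by $O(n^{2d-1})$, the trivial bound being $O(n^{2d})$. To our knowledge, neither the true order of the variance nor a limit law has been obtained for any $K\neq\Q$.

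\paragraph{$\gB$-free integers in number fields}
Baake and Huck~\cite{BH} proposed sieving $\OK$ by a general family $\gB$ of pairwise coprime ideals. Ara\'ujo, Dymek and Ku\l aga-Przymus~\cite{ADK} showed that every finite pattern then has a frequency along the balls of the supremum norm in the Minkowski embedding. We use these balls as our short intervals. They are products of intervals and discs, one for each infinite place, so they do not depend on a choice of basis.

\subsection{Results}
Let $r_2$ be the number of complex places of $K$. For the $k$-free integers in a randomly placed ball of volume $H$, we prove that the variance has the following order of magnitude.
\[
\begin{array}{c|c|c}
 & k=2 & k\geq3\\ \hline
r_2=0 & H^{1/2} & H^{1/k}\\
r_2=1 & H^{1/2}\log H & H^{1/2}\\
r_2\geq2 & H^{1/2}(\log H)^{r_2} & H^{1/2}(\log H)^{r_2-1}
\end{array}
\]
The Gaussian law (B) fails when $r_2=1$ and $k\geq3$, and holds in all the other cases. Wherever the table shows a logarithm, (B) holds for balls whose radius is a fixed power of the range of the centre. In the first row we obtain an asymptotic formula; in the other two we determine only the order. For $K=\Q$ we recover known results. The precise statements, for general families $\gB$, open Section~\ref{se:main}. In Section~\ref{se:l1} we return to Avdeeva's balls and show that the optimal exponent for them is $2d-2$.

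The table reflects a competition between two effects. Ideals of norm close to $H$ produce fluctuations inside the ball, as they do over $\Q$. Ideals of smaller norm produce fluctuations along the curved boundaries of the discs. The units contribute $r_2-1$ logarithms to the second effect. For $k=2$ all scales of ideals contribute equally, which adds one more.

Several ingredients are borrowed. The spectral formula for the variance follows Hall~\cite{Hall1} and~\cite{GMR}, and the passage from finite subfamilies to $\gB$ follows~\cite{ADK}. The reduction of Gaussian moments to unpaired relations among fractions comes from Montgomery and Vaughan~\cite{MV} and~\cite{GMR}. Unit equations, and martingales built from lacunary blocks of frequencies, were used for unsifted lattices by Levin~\cite{Le}. The main new step is Proposition~\ref{pr:relations}, which controls relations when units and denominators vary together.

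\section{Objects, notation and tools}
\paragraph{Number fields and ideals}
The letter $v$ denotes an infinite place of $K$. We put $d_v=1$ for the $r_1$ real places and $d_v=2$ for the $r_2$ complex ones, and $|\cdot|_v$ is the usual modulus on $K_v$. On $K_\infty=\prod_vK_v$ let
\[
\|x\|=\max_v|x|_v,\qquad N(x)=\prod_v|x|_v^{d_v},\qquad \psi(x)=\exp(2\pi i\Tr x),
\]
and let $B_R=\{x:\|x\|\leq R\}$. We normalize Lebesgue measure so that $\OK$ has covolume one. A fractional ideal $\ga$ is then a lattice of covolume $N\ga$. Its dual with respect to $\psi$ is $\ga^*=\ga^{-1}\gd^{-1}$, where $\gd$ is the different. The group of units is denoted by $U$.

If $0\neq a\in\ga$, then $\|a\|^d\geq N(a)\geq N\ga$. Thus
\begin{equation}\label{eq:sep}
\|a-a'\|\geq(N\ga)^{1/d}\quad\text{for distinct }a,a'\in\ga.
\end{equation}
A packing argument gives, for all $t>0$,
\begin{equation}\label{eq:count}
\#\{a\in\ga\setminus\{0\}:\|a\|\leq t\}\ll t^d/N\ga.
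\end{equation}

\paragraph{$\gB$-free integers}
Let $\gB$ be a family of pairwise coprime, non-zero, proper ideals of $\OK$, and let $\mathcal F=\OK\setminus\bigcup_{\gb\in\gB}\gb$. A \emph{modulus} is a product of finitely many distinct members of $\gB$, the empty product included. The letter $\gm$ always denotes a modulus, and $\mu(\gm)=(-1)^j$ if $\gm$ has $j$ such factors.

\begin{Def}
The family $\gB$ has \emph{exponent} $\alpha\in(0,1)$ if $\#\{\gm:N\gm\leq Y\}\asymp Y^\alpha$ for $Y\geq1$.
\end{Def}

The $k$-free integers correspond to $\gB=\{\gp^k:\gp\text{ prime}\}$, which has exponent $1/k$. From now on $\gB$ has exponent $\alpha$, and implied constants may depend on $K$ and $\gB$. By partial summation, for fixed $\gamma<\alpha<\gamma'$ and $Y\geq1$,
\begin{equation}\label{eq:sums}
\sum_{N\gm\leq Y}N\gm^{-\gamma}\ll Y^{\alpha-\gamma},\quad
\sum_{N\gm\leq Y}N\gm^{-\alpha}\asymp\log2Y,\quad
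\sum_{N\gm>Y}N\gm^{-\gamma'}\ll Y^{\alpha-\gamma'}.
\end{equation}
In particular $\sum1/N\gm<\infty$, and $\kappa=\prod_{\gb\in\gB}(1-1/N\gb)$ is positive. We will use the weights
\[
w(\gm)=\prod_{\gb\in\gB,\ \gb\nmid\gm}\Big(1-\frac2{N\gb}\Big)\in[0,1].
\]
Let $\gm_0$ be the product of the members of $\gB$ of norm $2$. Then $w(\gm)\gg1$ whenever $\gm_0\mid\gm$. The map $\gm\mapsto\lcm(\gm,\gm_0)$ has bounded fibres and changes norms by a bounded factor. Hence there are $\asymp Y^\alpha$ moduli of norm at most $Y$ divisible by $\gm_0$, for large $Y$.

\paragraph{Frequencies}
Let $\Xi=\bigcup_\gm\gm^*$, an additive subgroup of $K$. Each $\xi\in\Xi$ has a least modulus $\gm(\xi)$ with $\xi\in\gm(\xi)^*$. For $\xi\neq0$, the ideal $\gl(\xi)=\xi\,\gm(\xi)\,\gd$ is integral. The pair $(\gm(\xi),\gl(\xi))$ depends only on the orbit $U\xi$, and it determines this orbit. Put
\begin{equation}\label{eq:c}
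c(\xi)=\sum_{\gm:\ \xi\in\gm^*}\frac{\mu(\gm)}{N\gm}
=\frac{\mu(\gm(\xi))}{N\gm(\xi)}\prod_{\gb\nmid\gm(\xi)}\Big(1-\frac1{N\gb}\Big).
\end{equation}
Thus $\kappa\leq|c(\xi)|\,N\gm(\xi)\leq1$. By~\eqref{eq:sep}, for $\xi_1,\dots,\xi_n\in\Xi$,
\begin{equation}\label{eq:spacing}
\xi_1+\dots+\xi_n\neq0\ \Longrightarrow\ \|\xi_1+\dots+\xi_n\|\gg\prod_{i=1}^nN\gm(\xi_i)^{-1/d}.
\end{equation}

\paragraph{Random balls}
Fix a $\Z$-basis $e_1,\dots,e_d$ of $\OK$, and let $Q_X=\{\sum t_ie_i:0\leq t_i<X\}$. We write $\PP_X$ and $\E_X$ for probability and expectation when $x$ is uniform in $Q_X\subset K_\infty$. Throughout, $R\geq2$ and
\[
H=R^d,\qquad L=\log H.
\]
Our object of study is
\[
\Delta_R(x)=\#\big(\mathcal F\cap(x+B_R)\big)-\kappa\vol B_R.
\]
By~\eqref{eq:count}, for every non-zero integral ideal $\ga$ and $X\geq R$,
\begin{equation}\label{eq:tail}
\E_X\,\#\{a\in\ga\setminus\{0\}:\|a-x\|\leq R\}\ll H/N\ga.
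\end{equation}

The Fourier transform of the indicator of $B_R$ is
\[
\hB(\xi)=\vol B_R\prod_vh_v(R|\xi|_v),
\]
where $h_v(t)=\sin(2\pi t)/(2\pi t)$ at a real place and $h_v(t)=J_1(4\pi t)/(2\pi t)$ at a complex place. We have $|h_v|\leq1$ and
\begin{equation}\label{eq:hupper}
h_v(t)^2\ll(1+t)^{-d_v-1}.
\end{equation}
Recall that $J_1(z)=\sqrt{2/(\pi z)}\,(\cos(z-3\pi/4)+O(1/z))$. So there is a constant $t_0$ such that
\begin{equation}\label{eq:hlower}
\begin{aligned}
h_v(t)&\geq2/\pi &&\text{if $v$ is real and }0\leq t\leq1/4,\\
-h_v(t)&\gg t^{-3/2}&&\text{if $v$ is complex, }t\geq t_0\text{ and }\dist(2t,\Z)\leq1/16.
\end{aligned}
\end{equation}
We set $b(\xi)=c(\xi)\hB(\xi)$. This function is real and even.

For a modulus $\gm$, consider the $\gm$-periodic function
\[
E_\gm(x)=\#\big(\gm\cap(x+B_R)\big)-\frac{\vol B_R}{N\gm}.
\]
Its Fourier coefficient at $\xi\in\gm^*\setminus\{0\}$ is $\hB(\xi)/N\gm$, and its mean is zero. So its variance on $K_\infty/\gm$ is
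\begin{equation}\label{eq:V}
V(\gm)=\frac1{N\gm^2}\sum_{\xi\in\gm^*\setminus\{0\}}\hB(\xi)^2.
\end{equation}
If $N\gm\geq H$, then by~\eqref{eq:sep} the ball $x+B_R$ contains $O(1)$ points of $\gm$. It contains at most one if $N\gm>2^dH$. Hence, for a suitable constant $C_1$,
\begin{equation}\label{eq:Vlarge}
V(\gm)\ll\frac H{N\gm}\quad(N\gm\geq H),\qquad V(\gm)\gg\frac H{N\gm}\quad(N\gm\geq C_1H).
\end{equation}

\paragraph{Three tools}
The first is a form of the large sieve inequality.

\begin{Lemma}\label{lm:ls}
Let $\rho>0$. Let $F(x)=\sum a_\xi\psi(\xi x)$ be a trigonometric polynomial, or the Fourier series of a square-integrable periodic function. If its frequencies are at mutual distance at least $\rho/X$, then
\[
X^{-d}\int_{\|x\|\leq X/\rho}|F(x)|^2\,dx\ll_\rho\sum|a_\xi|^2.
\]
\end{Lemma}
\begin{proof}
Majorize the indicator of $B_{1/\rho}$ by a non-negative Schwartz function $\phi$ whose Fourier transform is supported in $\{\|\xi\|<\rho\}$. In $\int|F(x)|^2\phi(x/X)\,dx$ only the diagonal terms survive. For a series, pass to the limit along partial sums.
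\end{proof}

\begin{Th}[Evertse, Schlickewei and Schmidt~{\cite[Theorem~1.1]{ESS}}]\label{th:ess}
Let $a_1,\dots,a_n\in K^\times$. The number of $(u_1,\dots,u_n)\in U^n$ with $a_1u_1+\dots+a_nu_n=1$, and with no vanishing non-empty subsum on the left, is bounded in terms of $n$ and $K$ only.
\end{Th}

\begin{Th}[McLeish~{\cite[Theorem~2.3]{Mc}}]\label{th:mc}
For each $n$, let $(D_{n,j})_j$ be a finite sequence of martingale differences. Suppose that $\E\max_jD_{n,j}^2\to0$ and that $\sum_jD_{n,j}^2\to1$ in probability. Then $\sum_jD_{n,j}$ converges in law to a standard Gaussian.
\end{Th}

\section{The main theorems and their proofs}\label{se:main}
We distinguish four cases:
\[
\begin{array}{llcll}
\text{(I)}&r_2=0\text{ or }\alpha>1/2,&\qquad&\text{(II)}&r_2\geq1\text{ and }\alpha=1/2,\\
\text{(III)}&r_2\geq2\text{ and }\alpha<1/2,&&\text{(IV)}&r_2=1\text{ and }\alpha<1/2.
\end{array}
\]

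\begin{Thx}\label{thm:A}
Let $\gB$ have exponent $\alpha$.
\begin{enumerate}[(i)]
\item The limit $\sigma_R^2=\lim_{X\to\infty}\E_X\Delta_R^2$ exists, and for large $R$
\[
\sigma_R^2\asymp
\begin{cases}
H^\alpha&\text{in case \textup{(I)}},\\
H^{1/2}(\log H)^{r_2}&\text{in case \textup{(II)}},\\
H^{1/2}(\log H)^{r_2-1}&\text{in cases \textup{(III)} and \textup{(IV)}}.
\end{cases}
\]
\item For the $k$-free integers of a totally real field, $\sigma_R^2\sim C_{K,k}H^{1/k}$ with a constant $C_{K,k}>0$.
\end{enumerate}
\end{Thx}

\begin{Thx}\label{thm:B}
In cases \textup{(I)}, \textup{(II)} and \textup{(III)}, the law of $\Delta_R/\sigma_R$ under $\PP_X$ converges to the standard Gaussian as $R\to\infty$ and $\log R/\log X\to0$.
\end{Thx}

\begin{Thx}\label{thm:C}
In cases \textup{(II)} and \textup{(III)}, the same convergence holds whenever $R\to\infty$ and $R\leq X^{1/4}$.
\end{Thx}

\begin{Thx}\label{thm:D}
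In case \textup{(IV)}, the central limit theorem fails, however fast $X$ grows. More precisely, there are sequences $R_n\to\infty$ and $X_n^0$ such that, for any $X_n\geq X_n^0$, the law of $\Delta_{R_n}/\sigma_{R_n}$ under $\PP_{X_n}$ does not converge to the standard Gaussian.
\end{Thx}

\subsection{Proof of Theorem~\ref{thm:A}~(i)}
\begin{Prop}\label{pr:spec}
Fix $R$. For $\xi\in\Xi\setminus\{0\}$ we have $\lim_{X\to\infty}\E_X[\Delta_R(x)\psi(-\xi x)]=b(\xi)$. The limit $\sigma_R^2$ exists, and
\[
\sigma_R^2=\sum_{\xi\in\Xi\setminus\{0\}}b(\xi)^2=\sum_\gm w(\gm)V(\gm).
\]
\end{Prop}
\begin{proof}
Enumerate $\gB=\{\gb_1,\gb_2,\dots\}$. Define $\Delta_R^{(n)}$ and $c^{(n)}$ as before, using only $\gb_1,\dots,\gb_n$. Then $\Delta_R^{(n)}=\sum_{\gm\mid\gb_1\cdots\gb_n}\mu(\gm)E_\gm$ is periodic, with Fourier coefficients $c^{(n)}(\xi)\hB(\xi)$ for $\xi\neq0$. Its Fourier coefficients and mean square are therefore given by the corresponding limits of $\E_X$.

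We have $c^{(n)}(\xi)\to c(\xi)$ and $|c^{(n)}(\xi)|\leq1/N\gm(\xi)$. Moreover, by~\eqref{eq:V} and~\eqref{eq:Vlarge},
\[
\sum_{\xi\neq0}\frac{\hB(\xi)^2}{N\gm(\xi)^2}\leq\sum_\gm V(\gm)<\infty.
\]
So the coefficients of $\Delta_R^{(n)}$ converge to $b$ in $\ell^2$. On the other hand, $|\Delta_R-\Delta_R^{(n)}|\ll H$ everywhere. By~\eqref{eq:tail}, the mean of this difference is $\ll H\sum_{j>n}1/N\gb_j$ for all $X\geq R$. Thus $\E_X|\Delta_R-\Delta_R^{(n)}|^2\to0$ uniformly in $X\geq R$. This proves everything except the last equality. That one follows from
\[
c(\xi)^2=\sum_{\gm:\ \xi\in\gm^*}\frac{w(\gm)}{N\gm^2},
\]
which is checked by comparing the Euler factors with those in~\eqref{eq:c}.
\end{proof}

We estimate $V(\gm)$ for $N\gm\leq H$ by summing over one orbit of $U$ at a time. If $r_2=0$, let $\mathcal S$ be the set of all infinite places and let $\beta=2$. Otherwise, let $\mathcal S$ be the set of complex places and let $\beta=3/2$. Put $s=\#\mathcal S$. For $\xi\in K^\times$, define
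\[
y_v(\xi)=d_v\log(R|\xi|_v),\qquad
\delta(\xi)=\sum_{v\in\mathcal S}y_v(\xi)^-+\sum_{v\notin\mathcal S}|y_v(\xi)|,
\]
where $y^\pm=\max(\pm y,0)$.

\begin{Lemma}\label{lm:units}
Let $\xi\in K^\times$ and $T=HN(\xi)$. Then $\hB(\xi)^2\ll H^2T^{-\beta}e^{-\delta(\xi)/2}$. For $j\geq1$,
\[
\#\{u\in U:\delta(u\xi)\leq j\}\ll j^d(1+\log^+T)^{s-1}.
\]
\end{Lemma}
\begin{proof}
Let $\beta_v=(d_v+1)/d_v$. This equals $\beta$ on $\mathcal S$ and $\beta+1/2$ off $\mathcal S$. By~\eqref{eq:hupper}, $\hB(\xi)^2\ll H^2\exp(-\sum_v\beta_vy_v^+)$. Since $\sum_vy_v=\log T$,
\[
\sum_v\beta_vy_v^+=\beta\log T+\sum_v\big((\beta_v-\beta)y_v^++\beta y_v^-\big)\geq\beta\log T+\frac{\delta(\xi)}2.
\]
This gives the first bound.

By Dirichlet's unit theorem, the vectors $(y_v(u\xi))_v$ form a translate of a fixed lattice in the hyperplane $\sum y_v=\log T$. Each is taken boundedly many times. If $\delta(u\xi)\leq j$, then $|y_v|\leq j$ off $\mathcal S$, and $-j\leq y_v\leq\log T+j$ on $\mathcal S$. One coordinate in $\mathcal S$ is determined by the others, and the second bound follows.
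\end{proof}

\begin{Cor}\label{co:upper}
Let $Z=H/N\gm\geq1$ and $A\geq1$. Then
\[
V(\gm)\ll Z^{2-\beta}(\log2Z)^{s-1}.
\]
The terms of~\eqref{eq:V} with $N(\xi\gm\gd)>A$ or $\delta(\xi)>A$ contribute $\ll A^{-1/4}Z^{2-\beta}(\log2Z)^{s-1}$.
\end{Cor}
\begin{proof}
An orbit $U\xi\subset\gm^*\setminus\{0\}$ is determined by the integral ideal $\gl=\xi\gm\gd$, and on it $T=ZN\gl/N\gd$. By Lemma~\ref{lm:units}, the orbit contributes
\[
\ll Z^{2-\beta}(\log2Z)^{s-1}\,N\gl^{-\beta}(\log2N\gl)^{s-1}.
\]
For its part with $\delta>A$, we gain a further factor $e^{-A/4}$. Now sum over $\gl$, using $\beta\geq3/2$.
\end{proof}

\begin{Lemma}\label{lm:lower}
Suppose that $r_2\geq1$. If $Z=H/N\gm$ exceeds a suitable constant, then $V(\gm)\gg Z^{1/2}(\log Z)^{r_2-1}$.
\end{Lemma}
\begin{proof}
By Minkowski's theorem there is $\xi_0\in\gm^*$ with $HN(\xi_0)\asymp Z$. Let $n_0=16^{r_2}$. Every point of the hyperplane $\sum y_v=\log(HN(\xi_0))$ lies within bounded distance of some $(y_v(u\xi_0))_v$. Hence there are $\gg(\log Z)^{r_2-1}$ units $u$ for which the numbers $t_v=R|u\xi_0|_v$ satisfy
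\[
1\ll t_v\leq\frac1{4n_0}\quad(v\text{ real}),\qquad t_v\geq Z^{1/(4r_2)}\quad(v\text{ complex}).
\]
For such $u$, the product of $t_v^2$ over the complex places is $\asymp Z$. By Dirichlet's approximation theorem, there is an integer $1\leq n\leq n_0$ with $\dist(2nt_v,\Z)\leq1/16$ at every complex place. Then~\eqref{eq:hlower} gives $\hB(nu\xi_0)^2\gg H^2Z^{-3/2}$. Taking norms shows that different units $u$ give different elements $nu\xi_0$. The claim follows from~\eqref{eq:V}.
\end{proof}

We can now prove Theorem~\ref{thm:A}~(i). In case (I) we have $2-\beta<\alpha$, so we may fix $\gamma$ strictly between these numbers. Then $V(\gm)\ll(H/N\gm)^\gamma$ for $N\gm\leq H$. By~\eqref{eq:sums} and~\eqref{eq:Vlarge}, there is $\eta>0$ such that
\begin{equation}\label{eq:bulk}
\sum_{N\gm\leq H/A}V(\gm)+\sum_{N\gm>AH}V(\gm)\ll A^{-\eta}H^\alpha\qquad(A\geq1).
\end{equation}
Taking $A=1$ gives the upper bound. If $C_2$ is a large constant, there are $\gg H^\alpha$ moduli divisible by $\gm_0$ with $C_1H<N\gm\leq C_2H$. Each has $w(\gm)V(\gm)\gg1$ by~\eqref{eq:Vlarge}. This gives the lower bound.

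In the remaining cases, Corollary~\ref{co:upper} and~\eqref{eq:Vlarge} give
\[
\sigma_R^2\ll H^{1/2}L^{r_2-1}\sum_{N\gm\leq H}N\gm^{-1/2}+H^\alpha.
\]
The sum is $\ll L$ if $\alpha=1/2$, and it is bounded if $\alpha<1/2$. For the lower bound we use Lemma~\ref{lm:lower}. In cases (III) and (IV), the single modulus $\gm_0$ suffices. In case (II), we sum over all moduli divisible by $\gm_0$ with $N\gm\leq H^{1/2}$. \qed

\subsection{Proof of Theorem~\ref{thm:A}~(ii)}
Here $\sigma_R^2=\sum_\gq f(\gq)V(\gq^k)$, where $f(\gq)=w(\gq^k)$ for square-free ideals $\gq$ and $f(\gq)=0$ otherwise. Since $N\gp^k\geq4$, we have $w(\OK)>0$, and $f/w(\OK)$ is multiplicative. Write $f(\gq)=w(\OK)\sum_{\gee\mid\gq}\lambda(\gee)$. Then $\lambda(\gp)\ll N\gp^{-k}$, $\lambda(\gp^2)\ll1$ and $\lambda(\gp^j)=0$ for $j\geq3$. Therefore
\begin{equation}\label{eq:lambda}
\sum_\gee|\lambda(\gee)|/N\gee<\infty.
\end{equation}
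By~\eqref{eq:bulk}, it suffices to show that for each fixed $A$ the sum over $H/A<N\gq^k\leq AH$, divided by $H^{1/k}$, has a limit. The constant $C_{K,k}$ is then positive by part (i).

We treat one ideal class at a time. Let $\gc$ be an integral ideal in the inverse class, and let $\mathcal C$ be the usual fundamental cone for the action of $U$ on $K_\infty^\times$. The integral ideals in the class are $\gq=a\gc^{-1}$ with $a\in\gc\cap\mathcal C$. For $y\in K_\infty^\times$, let $\Psi(y)$ be the variance of the number of points of the lattice $\Gamma=y^k\gc^{-k}$ in a random translate of $B_1$. If $D$ is the covolume of $\Gamma$, then
\[
\Psi(y)=\frac1D\sum_{z\in\Gamma}\vol\big(B_1\cap(z+B_1)\big)-\Big(\frac{\vol B_1}D\Big)^2,
\]
so $\Psi$ is continuous. We have $V(\gq^k)=\Psi(R^{-1/k}a)$. The condition on $N\gq$ says that $R^{-1/k}a$ lies in
\[
\mathcal C_A=\{y\in\mathcal C:A^{-1}<(N(y)/N\gc)^k\leq A\}.
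\]
This set is Jordan measurable and relatively compact in $K_\infty^\times$. For fixed $\gee$, we thus have a Riemann sum:
\[
H^{-1/k}\sum_{a\in\gee\gc,\ R^{-1/k}a\in\mathcal C_A}\Psi(R^{-1/k}a)\longrightarrow\frac1{N(\gee\gc)}\int_{\mathcal C_A}\Psi.
\]
By~\eqref{eq:count}, the left side is $\ll_A1/N\gee$, uniformly in $R$ and $\gee$. We multiply by $\lambda(\gee)$ and sum over $\gee$. By~\eqref{eq:lambda} and dominated convergence, the required limit exists. \qed

\subsection{Proof of Theorem~\ref{thm:B}}
We first replace $\Delta_R$ by a trigonometric polynomial. Fix a large number $A$. Let $\Omega$ be the set of $\xi\in\Xi\setminus\{0\}$ such that
\[
\begin{array}{ll}
H/A<N\gm(\xi)\leq AH\text{ and }R\|\xi\|\leq A^5&\text{in case (I)},\\
N\gm(\xi)\leq H,\ N\gl(\xi)\leq A\text{ and }\delta(\xi)\leq A&\text{in case (II)},\\
N\gm(\xi)\leq A,\ N\gl(\xi)\leq A\text{ and }\delta(\xi)\leq A&\text{in case (III)}.
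\end{array}
\]
This set is finite and symmetric. We put
\[
P(x)=\sum_{\xi\in\Omega}b(\xi)\psi(\xi x),\qquad\tau^2=\sum_{\xi\in\Omega}b(\xi)^2,
\]
and abbreviate $\sigma_R$ to $\sigma$. The symbol $o(1)$ refers to $R\to\infty$ with $A$ fixed.

\begin{Prop}\label{pr:approx}
There is $\eta>0$ such that $0\leq1-\tau^2/\sigma^2\ll A^{-\eta}+o(1)$. If $X\geq R^{2/(1-\alpha)}$, then for each fixed $\vep>0$
\[
\PP_X(|\Delta_R-P|>\vep\sigma)\ll\vep^{-2}A^{-\eta}+o(1).
\]
The implied constants do not depend on $A$ or $\vep$.
\end{Prop}
\begin{proof}
If $\gm(\xi)=\gm$, then $b(\xi)^2$ is at most the corresponding term of~\eqref{eq:V}. In cases (II) and (III), the first claim therefore follows from Corollary~\ref{co:upper}, \eqref{eq:Vlarge} and~\eqref{eq:sums}. Note that the moduli of norm greater than $H$ contribute $O(H^\alpha)=o(\sigma^2)$.

In case (I), \eqref{eq:bulk} leaves only the $O((AH)^\alpha)$ moduli with $H/A<N\gm\leq AH$. For these, \eqref{eq:sep} shows that the lattice $R\gm^*$ has $O(A)$ points in any ball of radius one. By~\eqref{eq:hupper}, the terms of~\eqref{eq:V} with $R\|\xi\|>A^5$ contribute
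\[
\ll A^3\int_{\|y\|>A^5/2}\prod_v(1+|y|_v)^{-d_v-1}\,dy\ll A^{-2}.
\]
The first claim follows again.

Let $M=H^{1/(1-\alpha)}$ and $\Delta^M=\sum_{N\gm\leq M}\mu(\gm)E_\gm$. If $\|x\|>R$, then $0\notin x+B_R$, and inclusion-exclusion gives $\Delta_R(x)=\sum_\gm\mu(\gm)E_\gm(x)$. By~\eqref{eq:tail} and~\eqref{eq:sums},
\[
\E_X\big[|\Delta_R-\Delta^M|\,\mathbf 1_{\|x\|>R}\big]\ll H\sum_{N\gm>M}\frac1{N\gm}\ll HM^{\alpha-1}=1.
\]
Since $\sigma\to\infty$ and $\PP_X(\|x\|\leq R)\to0$, we may replace $\Delta_R$ by $\Delta^M$.

The Fourier coefficients of $\Delta^M$ are $c_M(\xi)\hB(\xi)$, where $c_M$ is the sum in~\eqref{eq:c} restricted to $N\gm\leq M$. We have $c_M(\xi)=0$ if $N\gm(\xi)>M$, and $|c_M(\xi)|\ll|c(\xi)|$ always. For $\xi\in\Omega$,
\[
|c_M(\xi)-c(\xi)|\ll|c(\xi)|\,\big(M/(AH)\big)^{\alpha-1}=o(|c(\xi)|).
\]
By~\eqref{eq:spacing}, the frequencies of $\Delta^M-P$ are separated by $\gg M^{-2/d}\geq1/X$. Lemma~\ref{lm:ls} gives $\E_X|\Delta^M-P|^2\ll\sigma^2-\tau^2+o(\sigma^2)$, and Chebyshev's inequality finishes the proof.
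\end{proof}

Letting $A\to\infty$ after $R\to\infty$, we see that Theorems~\ref{thm:B} and~\ref{thm:C} will follow once we prove that $P/\tau$ is asymptotically standard Gaussian for each large $A$. So we fix $A$ with $\tau\geq\sigma/2$ for large $R$. Until the end of Section~\ref{ss:C}, implied constants may depend on $A$.

Put $J=1$ in case (I), and $J=L^{r_2-1}$ in cases (II) and (III). The set $\Omega$ has the following properties.
\begin{enumerate}[(a)]
\item For $\xi\in\Omega$, we have $N\gm(\xi)\ll H$, $N\gl(\xi)\ll1$, and $R^{-1}\ll|\xi|_v\ll H$ at every place.
\item The elements of $\Omega$ with a given modulus lie in $O(1)$ orbits of $U$. Each orbit contains $O(J)$ elements of $\Omega$.
\item For $\xi\in\Omega$, we have $b(\xi)^2\ll(H/N\gm(\xi))^\alpha$ in cases (I) and (II), and $b(\xi)^2\ll H^{1/2}$ in case (III). In particular, $\max_\Omega b^2=o(\sigma^2)$.
\end{enumerate}
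Indeed, in case (I) the bounds $\|\xi\|\ll1/R$ and $N(\xi)\gg1/H$ force $|\xi|_v\asymp1/R$ at every place, and all three properties follow. In the other two cases they follow from Lemma~\ref{lm:units} and its proof, because $T\asymp H/N\gm(\xi)$.

Call $(\xi_1,\dots,\xi_n)\in\Omega^n$ an \emph{irreducible relation} if $n\geq3$, $\sum\xi_i=0$, and no proper non-empty subsum vanishes. Let $W_n$ be the sum of $\prod_i|b(\xi_i)|$ over all irreducible relations of length $n$.

\begin{Prop}\label{pr:relations}
For each fixed $n\geq3$ we have $W_n=o(\sigma^n)$.
\end{Prop}
\begin{proof}
First prescribe the moduli $\gm_i=\gm(\xi_i)$. By (b), there are $O(1)$ choices for the orbits of the $\xi_i$, and then $O(J)$ choices for $\xi_n$. Dividing the relation by $-\xi_n$ and applying Theorem~\ref{th:ess}, we are left with $O(1)$ choices for $\xi_1,\dots,\xi_{n-1}$. So each tuple of moduli carries $O(J)$ irreducible relations.

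In case (III), there are only $O(1)$ tuples of moduli. Thus $W_n\ll JH^{n/4}$, while $\sigma^n\asymp J^{n/2}H^{n/4}$ and $J\to\infty$. This case is done. In cases (I) and (II), property (c) gives
\begin{equation}\label{eq:W}
W_n\ll JH^{n\alpha/2}\,\Sigma,\qquad\Sigma=\sum\prod_{i=1}^nN\gm_i^{-\alpha/2},
\end{equation}
where the sum is over the tuples of moduli that carry an irreducible relation.

Since $\xi_i=-\sum_{j\neq i}\xi_j$, each $\gm_i$ divides the least common multiple of the others. For $S\subset\{1,\dots,n\}$ with $\#S\geq2$, let $\gr_S$ be the product of those $\gb\in\gB$ that divide $\gm_i$ exactly for $i\in S$. Then
\[
\gm_i=\prod_{S\ni i}\gr_S,\qquad\prod_iN\gm_i^{-\alpha/2}=\prod_SN\gr_S^{-\alpha\#S/2}.
\]
By~\eqref{eq:sums} and (a), unrestricted summation over one $\gr_S$ costs $O(L)$ if $\#S=2$, and $O(1)$ otherwise.

Put $\vep=1/n^2$ and $Y=\exp(L^\vep)$. The tuples with $N\gr_S\leq Y$ for all $S$ contribute $\ll(\log Y)^{\binom n2}\leq L^{1/2}$ to $\Sigma$. In case (I) there are no such tuples for large $R$, because $N\gm_1>H/A$. We claim that the remaining tuples contribute $o(1)$. Granting this, \eqref{eq:W} gives $W_n=o(H^{n\alpha/2})$ in case (I) and $W_n\ll H^{n/4}L^{r_2-1/2}$ in case (II). Both bounds are $o(\sigma^n)$.

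To prove the claim, fix $S$ and suppose that $N\gr_S>Y$. If $\#S\geq3$, then by~\eqref{eq:sums} the contribution is $\ll Y^{-\alpha/2}L^{\binom n2}=o(1)$. So we may assume that $S=\{1,2\}$. Write $\gr=\gr_S$, $\gm_1=\gr\gm_1'$ and $\gm_2=\gr\gm_2'$. Fix all the other $\gr_{S'}$, and also the ideals $\gl_i=\gl(\xi_i)$ for $i=1,2$. Summation over these data costs $O(L^{\binom n2})$.

The quotient $\theta=\xi_1/\xi_2$ satisfies
\[
\theta\,\gl_2\gm_1'=\gl_1\gm_2',
\]
an equation in which $\gr$ does not appear. It determines $\theta$ up to a unit. By (a), $|\log|\theta|_v|\ll L$ at every place, so there are $O(L^d)$ possibilities for $\theta$. Fix one of them. Irreducibility gives $\theta\neq-1$. Hence
\[
\gj=(1+\theta)\,\gl_2\gm_1'
\]
is a non-zero integral ideal, with $\log N\gj\ll L$.

Let $\gn=\lcm(\gm_3,\dots,\gm_n)$, which is coprime to $\gr$. Since $\xi_1+\xi_2\in\gn^*$, the ideal
\[
(\xi_1+\xi_2)\,\gd\,\gn=\gj\,\gn\,(\gr\gm_1'\gm_2')^{-1}
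\]
is integral. Therefore $\gr$ divides the fixed ideal $\gj$.

At most $O(L)$ members of $\gB$ divide $\gj$. Also, the $i$-th member of $\gB$ in order of norm has norm $\gg i^{1/\alpha}$. By Rankin's trick, with $\gr$ running over moduli,
\[
\sum_{\gr\mid\gj,\ N\gr>Y}N\gr^{-\alpha}
\leq Y^{-\alpha\vep/2}\prod_{\gb\mid\gj}\big(1+N\gb^{-\alpha(1-\vep/2)}\big)
\leq\exp\Big(-\frac{\alpha\vep}2L^\vep+O(L^{\vep/2})\Big).
\]
This decays faster than any power of $L$, which proves the claim.
\end{proof}

We now compute moments. Write $\M F$ for the constant term of a trigonometric polynomial $F$. Then $\M P^n$ is the sum of $\prod_ib(\xi_i)$ over the tuples in $\Omega^n$ with sum zero. Each such tuple can be split into opposite pairs $(\xi,-\xi)$ and irreducible relations. By Proposition~\ref{pr:relations}, the tuples that admit a splitting with at least one irreducible relation contribute $o(\sigma^n)$ in absolute value.

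For odd $n$ there are no other tuples. For even $n$, the tuples that split into pairs contribute
\[
(n-1)!!\,\tau^n+O\big(\tau^{n-2}\max_\Omega b^2\big),
\]
since a tuple admits two different pairings only if two of its pairs agree up to sign. By (c), $\M(P/\tau)^n$ tends to the $n$-th Gaussian moment.

Finally, $|\E_X\psi(\xi x)|\ll1/(X\|\xi\|)$ for $\xi\neq0$. By~\eqref{eq:spacing} and (a)--(c),
\[
\E_XP^n=\M P^n+O(H^{O(n)}/X).
\]
The error tends to zero when $\log R/\log X\to0$. The method of moments completes the proof of Theorem~\ref{thm:B}. \qed

\subsection{Proof of Theorem~\ref{thm:C}}\label{ss:C}
When $R$ is a power of $X$, the high moments of $P$ are no longer accessible. However, in cases (II) and (III) the variance is spread over about $L$ scales of frequency. This makes $P$ close to a martingale, for which fourth moments suffice. Since $\alpha\leq1/2$ and $X\geq R^4$, Proposition~\ref{pr:approx} applies. By~\eqref{eq:spacing}, non-zero sums of at most four elements of $\Omega$ have size $\gg R^{-4}\geq1/X$. This justifies every use of Lemma~\ref{lm:ls} below.

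\begin{Lemma}\label{lm:shell}
For every $t>0$, the sum of $b(\xi)^2$ over $\xi\in\Omega$ with $t\leq\|\xi\|<2t$ is $O(\sigma^2/L)$.
\end{Lemma}
\begin{proof}
For $\xi\in\Omega$, we have $|\xi|_v\asymp1/R$ at the real places and $|\xi|_v\gg1/R$ at the complex ones. So $\|\xi\|\asymp|\xi|_v$ for some complex $v$.

If $r_2\geq2$, the condition $t\leq\|\xi\|<2t$ confines one complex coordinate $y_v(\xi)$ to an interval of bounded length. This leaves $O(L^{r_2-2})$ elements in each orbit, and we conclude by (b), (c) and~\eqref{eq:sums}.

If $r_2=1$, we are in case (II), and $(R\|\xi\|)^2\asymp HN(\xi)\asymp H/N\gm(\xi)$. Thus $N\gm(\xi)$ is determined up to a bounded factor. By (b) and (c), the sum is $O(H^{1/2})=O(\sigma^2/L)$.
\end{proof}

Let $m=\lfloor L^{1/2}\rfloor$, $q=\lfloor L^{1/4}\rfloor$ and $\ell_j=X2^{-jm}$ for $j\geq0$. Partition $Q_X$ into translates of $Q_{\ell_j}$, and let $\mathcal G_j$ be the $\sigma$-algebra generated by these cells. For $j\geq1$, put
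\[
\Omega_j=\{\xi\in\Omega:2^q/\ell_{j-1}\leq\|\xi\|\leq2^{-q}/\ell_j\},
\]
\[
F_j(x)=\sum_{\xi\in\Omega_j}b(\xi)\psi(\xi x),\qquad\tau_j^2=\sum_{\xi\in\Omega_j}b(\xi)^2.
\]
By (a), only $O(L/m)$ of the sets $\Omega_j$ are non-empty. The elements of $\Omega$ outside all of them lie in $O(qL/m)$ dyadic shells. Write $\|\cdot\|_2$ for the norm of $L^2(\PP_X)$. Lemmas~\ref{lm:shell} and~\ref{lm:ls} give
\begin{equation}\label{eq:blocks}
\max_j\tau_j^2=o(\sigma^2),\qquad\sum_j\tau_j^2=\tau^2+o(\sigma^2),\qquad\Big\|P-\sum_jF_j\Big\|_2=o(\sigma).
\end{equation}

\begin{Lemma}\label{lm:mart}
The martingale differences $D_j=\E_X[F_j\mid\mathcal G_j]-\E_X[F_j\mid\mathcal G_{j-1}]$ satisfy $\|F_j-D_j\|_2\ll2^{-q/2}\tau_j$.
\end{Lemma}
\begin{proof}
The Poincar\'e inequality on each cell, followed by Lemma~\ref{lm:ls}, gives
\[
\|F_j-\E_X[F_j\mid\mathcal G_j]\|_2\ll\ell_j\|\nabla F_j\|_2\ll2^{-q}\tau_j.
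\]
For the other term, write $\ell=\ell_{j-1}$ and $\rho=C2^{-q}\ell$. Let $\chi$ be the indicator of $B_\rho$, normalized to have integral one. If $C$ is a large constant, then $|\widehat\chi|\leq1/2$ on $\Omega_j$ by~\eqref{eq:hupper}. Hence $F_j=G-G*\chi$, where $G$ has coefficients $b(\xi)/(1-\widehat\chi(\xi))$ for $\xi\in\Omega_j$.

For a cell $I$ of $\mathcal G_{j-1}$, we get $\int_IF_j=\int G\cdot(\mathbf 1_I-\mathbf 1_I*\chi)$. The last factor is bounded by $1$. It vanishes outside the $\rho$-neighbourhood $I'$ of the boundary of $I$, and $\vol I'\ll2^{-q}\ell^d$. By the Cauchy--Schwarz inequality,
\[
\Big|\ell^{-d}\int_IF_j\Big|^2\ll2^{-q}\ell^{-d}\int_{I'}|G|^2.
\]
The sets $I'$ have bounded overlap. Summing over $I$ and applying Lemma~\ref{lm:ls} to $G$, we obtain $\|\E_X[F_j\mid\mathcal G_{j-1}]\|_2^2\ll2^{-q}\tau_j^2$.
\end{proof}

It follows that
\begin{equation}\label{eq:close}
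\sum_j\|F_j-D_j\|_2\ll2^{-q/2}L\sigma=o(\sigma).
\end{equation}

A quadruple in $\Omega^4$ with sum zero either splits into two opposite pairs or is an irreducible relation. Moreover, opposite frequencies lie in the same $\Omega_j$. We apply Lemma~\ref{lm:ls} to $\sum_j(F_j^2-\tau_j^2)$ and to each $F_j^2$, and obtain
\begin{align*}
\E_X\Big(\sum_j(F_j^2-\tau_j^2)\Big)^2&\ll\M\Big(\sum_j(F_j^2-\tau_j^2)\Big)^2\leq2\sum_j\tau_j^4+W_4,\\
\sum_j\E_XF_j^4&\ll\sum_j\M F_j^4\leq3\sum_j\tau_j^4+W_4.
\end{align*}
Both right sides are $o(\sigma^4)$, by~\eqref{eq:blocks} and Proposition~\ref{pr:relations}. Thus $\tau^{-2}\sum_jF_j^2\to1$ in probability, and $\E_X\max_jF_j^2=o(\tau^2)$. By~\eqref{eq:close}, the same two statements hold for the $D_j$. Theorem~\ref{th:mc} shows that $\tau^{-1}\sum_jD_j$ is asymptotically standard Gaussian. By~\eqref{eq:blocks} and~\eqref{eq:close}, so is $P/\tau$. \qed

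\subsection{Proof of Theorem~\ref{thm:D}}
We construct a test function with which $\Delta_R/\sigma_R$ correlates more strongly than a Gaussian variable can. Let $v_1$ be the complex place, so that $d=r_1+2$. Fix a smooth even function $\omega\colon K_\infty\to[0,1]$, supported in $B_1$ and equal to $1$ on $B_{1/2}$. Let $\Lambda$ be a large parameter; implied constants will not depend on it. Put
\[
\Theta=(\OK^*\cap B_\Lambda)\setminus\{0\},\qquad\phi(x)=\sum_{\zeta\in\Theta}\omega(\zeta/\Lambda)\psi(\zeta x).
\]
Here $\OK^*=\gd^{-1}$ is the dual lattice. On the torus $K_\infty/\OK$, Poisson summation gives $\|\phi\|_{L^1}\ll1$, and Parseval's identity gives $\|\phi\|_{L^2}\ll\Lambda^{d/2}$. By interpolation,
\begin{equation}\label{eq:phi}
\|\phi\|_{L^{6/5}}\ll\Lambda^{d/6}.
\end{equation}
For every unit $u$, the function $\phi_u(x)=\phi(ux)$ has the same distribution on the torus as $\phi$.

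Let $R_0$ be large in terms of $\Lambda$. By Dirichlet's unit theorem, there is a unit $u$ with
\[
\Lambda^{-1}\ll R_0|u|_v\leq(8\Lambda)^{-1}\qquad\text{at every real place }v.
\]
If $r_1=0$, take $u=1$. Then $R_0|u|_{v_1}\asymp R_0^{d/2}\Lambda^{r_1/2}$. Consider the real numbers $t$ with $\dist(2t|\zeta|_{v_1},\Z)\leq1/16$ for all $\zeta\in\Theta$. They form a Bohr set, whose gaps are bounded in terms of $\Lambda$. So there is $R\in[R_0,2R_0]$ for which $t=R|u|_{v_1}$ belongs to this set.

For this $R$ and every $\zeta\in\Theta$, we have $R|u\zeta|_v\leq1/4$ at the real places, and
\[
t_0\leq R|u\zeta|_{v_1}\ll H^{1/2}\Lambda^{d/2}.
\]
Also $c(u\zeta)=\kappa$. Hence~\eqref{eq:hlower} gives $-b(u\zeta)\gg H^{1/4}\Lambda^{-3d/4}$. There are $\gg\Lambda^d$ elements of $\Theta$ with $\omega(\zeta/\Lambda)=1$, and $\sigma_R\asymp H^{1/4}$. By Proposition~\ref{pr:spec},
\begin{equation}\label{eq:corr}
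\lim_{X\to\infty}\big|\E_X[\Delta_R\,\phi_u]\big|\gg\sigma_R\Lambda^{d/4}.
\end{equation}

Take a sequence $R_n\to\infty$ of such radii, with units $u_n$, and put $Y_n=\Delta_{R_n}/\sigma_{R_n}$. Choose $X_n^0$ so that, for $X\geq X_n^0$, each of $|\E_X[Y_n\phi_{u_n}]|$, $\E_XY_n^2$ and $\E_X|\phi_{u_n}|^{6/5}$ is within a factor $2$ of its limit. Suppose that $X_n\geq X_n^0$ and that $Y_n$ converges in law to the standard Gaussian. For every $T>0$, H\"older's inequality gives
\[
|\E_{X_n}[Y_n\phi_{u_n}]|\leq\big(\E_{X_n}[Y_n^6\mathbf 1_{|Y_n|\leq T}]\big)^{1/6}\big(\E_{X_n}|\phi_{u_n}|^{6/5}\big)^{5/6}+\frac{2\sup|\phi|}T.
\]
The first expectation on the right has upper limit at most $15$, the sixth Gaussian moment. Let $n\to\infty$ and then $T\to\infty$. From~\eqref{eq:phi} and~\eqref{eq:corr} we get $\Lambda^{d/4}\ll\Lambda^{d/6}$. This is false if $\Lambda$ was chosen large enough. \qed

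\section{From Minkowski balls to $\ell^1$-balls}\label{se:l1}
We finish with the variance in the form in which Avdeeva defined it. Let $\mathcal F$ be the set of $k$-free integers, and let
\[
\Pi_n=\Big\{\sum_ia_ie_i:a_i\in\Z,\ \sum_i|a_i|\leq n\Big\}.
\]
Following~\cite[Section~3]{Av}, put
\[
\Var(n)=\lim_{X\to\infty}\frac1{\#\Pi_X}\sum_{x\in\Pi_X}\Big(\#\big(\mathcal F\cap(x+\Pi_n)\big)-\kappa\,\#\Pi_n\Big)^2.
\]
The faces of $\Pi_n$ are parallel to lattice hyperplanes. This makes the fluctuations as large as a whole face, whatever the signature of $K$.

\begin{Thx}\label{thm:E}
If $d\geq2$, then $0<\limsup_{n\to\infty}\Var(n)/n^{2d-2}<\infty$.
\end{Thx}
\begin{proof}
Repeat the proof of Proposition~\ref{pr:spec}, with the finite groups $\OK/\gm$ in place of the tori. This gives
\begin{equation}\label{eq:varl1}
\Var(n)=\sum_{0\neq\xi\in\Xi/\OK^*}c(\xi)^2|S_n(\xi)|^2,\qquad S_n(\xi)=\sum_{a\in\Pi_n}\psi(\xi a).
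\end{equation}
Represent each class by an element $\xi$ of least size, so that $\|\xi\|\ll1$. Then $\dist(\Tr(\xi e_i),\Z)\gg\|\xi\|$ for some $i$. Summing geometric progressions in the direction $e_i$, we get $|S_n(\xi)|\ll n^{d-1}/\|\xi\|$. Since $d\geq2$, a dyadic decomposition with~\eqref{eq:sep} and~\eqref{eq:count} gives
\[
\sum_{\xi\in\gm^*,\ 0<\|\xi\|\ll1}\|\xi\|^{-2}\ll N\gm\,\log2N\gm.
\]
Therefore
\[
\Var(n)\ll n^{2d-2}\sum_\gm\frac{\log2N\gm}{N\gm}\ll n^{2d-2}.
\]

For the lower bound, let $p$ be an odd prime that is unramified in $K$. Define $\xi\in K$ by $\Tr(\xi e_i)=1/p$ for all $i$. Then $\xi\in(p\OK)^*\setminus\OK^*$. Since $p\OK$ divides $\prod_{\gp\mid p}\gp^k$, we have $\xi\in\Xi$, and so $c(\xi)\neq0$. With $\zeta=e^{2\pi i/p}$,
\[
\sum_{n\geq0}S_n(\xi)z^n=\frac1{1-z}\Big(\sum_{a\in\Z}z^{|a|}\zeta^a\Big)^d
=\frac1{1-z}\bigg(\frac{1-z^2}{(1-\zeta z)(1-\bar\zeta z)}\bigg)^d.
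\]
The only poles are $\zeta$ and $\bar\zeta$, both of order $d$. Partial fractions yield
\[
S_n(\xi)=\frac{n^{d-1}}{(d-1)!}\bigg(\frac{\zeta^n}{1-\bar\zeta}+\frac{\bar\zeta^n}{1-\zeta}\bigg)+O_p(n^{d-2}).
\]
When $p\mid n$, the expression in brackets equals $1$. For such $n$, this single term of~\eqref{eq:varl1} is $\gg n^{2d-2}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADK} F.~Ara\'ujo, A.~Dymek and J.~Ku\l aga-Przymus, \emph{$\mathfrak B$-free integers in number fields and dynamics}, arXiv:1507.00855.
\bibitem{Av} M.~Avdeeva, \emph{Variance of $\mathcal B$-free integers in short intervals}, arXiv:1512.00149.
\bibitem{BH} M.~Baake and C.~Huck, \emph{Ergodic properties of visible lattice points}, Proc. Steklov Inst. Math. 288 (2015), 165--188.
\bibitem{CV} F.~Cellarosi and I.~Vinogradov, \emph{Ergodic properties of $k$-free integers in number fields}, J. Mod. Dyn. 7 (2013), 461--488.
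\bibitem{ESS} J.-H.~Evertse, H.~P.~Schlickewei and W.~M.~Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. 155 (2002), 807--836.
\bibitem{GMR} O.~Gorodetsky, A.~P.~Mangerel and B.~Rodgers, \emph{Squarefrees are Gaussian in short intervals}, J. Reine Angew. Math. 795 (2023), 1--44.
\bibitem{GMRR} O.~Gorodetsky, K.~Matom\"aki, M.~Radziwi\l\l{} and B.~Rodgers, \emph{On the variance of squarefree integers in short intervals and arithmetic progressions}, Geom. Funct. Anal. 31 (2021), 111--149.
\bibitem{Hall1} R.~R.~Hall, \emph{Squarefree numbers on short intervals}, Mathematika 29 (1982), 7--17.
\bibitem{Hall2} R.~R.~Hall, \emph{The distribution of squarefree numbers}, J. Reine Angew. Math. 394 (1989), 107--117.
\bibitem{Ke} D.~G.~Kendall, \emph{On the number of lattice points inside a random oval}, Quart. J. Math. Oxford 19 (1948), 1--26.
\bibitem{Le} M.~B.~Levin, \emph{On the Gaussian limiting distribution of lattice points in a parallelepiped}, arXiv:1307.2076.
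\bibitem{Mc} D.~L.~McLeish, \emph{Dependent central limit theorems and invariance principles}, Ann. Probab. 2 (1974), 620--628.
\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, \emph{On the distribution of reduced residues}, Ann. of Math. 123 (1986), 311--333.
\bibitem{NS} N.~A.~Nikishin and M.~M.~Skriganov, \emph{On the distribution of algebraic numbers in parallelotopes} (in Russian), Algebra i Analiz 10 (1998), no.~1.
\bibitem{Sk} M.~M.~Skriganov, \emph{Constructions of uniform distributions in terms of geometry of numbers}, Algebra i Analiz 6 (1994), no.~3, 200--230.
\end{thebibliography}

\end{document}
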